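\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conv}{{\rm conv}\hskip0.02cm}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\bf Convex sets of limit and uncountable orders in dual Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The order of a convex set in a dual Banach
space is the number of weak$^*$ derivations needed to reach its
weak$^*$ closure. We prove that in the dual of every nonreflexive
Banach space, every countable ordinal is the order of a norm-closed
convex cone. Ostrovskii had obtained convex sets of all countable
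successor orders; the case of limit ordinals answers a question of
Silber. For non-quasi-reflexive spaces, limit orders are attained
even by weak$^*$ dense absolutely convex sets containing the unit
ball. We also go beyond countable ordinals. The dual of a
non-Grothendieck space contains a convex set of order $\omega_1$ if
and only if the space contains an $\omega_1$-polyhedron, and the
orders of convex sets in $\ell_\infty(\kappa)$ are exactly the
ordinals less than $\kappa^+$.

\section{Introduction}

All Banach spaces in this paper are real. Given a Banach space $X$
and $A\subset X^*$, we write $\overline A$ for the norm closure and
${\overline A\,}^*$ for the weak$^*$ closure of $A$. The {\it
weak$^*$ derived set} $A^{(1)}$ consists of the weak$^*$ limits of
bounded nets in $A$. This operation is iterated by the rules
\[A^{(0)}=A,\qquad A^{(\beta+1)}=(A^{(\beta)})^{(1)},\qquad
A^{(\alpha)}=\bigcup_{\beta<\alpha}A^{(\beta)}\quad\hbox{for limit }\alpha.\]
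The {\it order} of $A$ is the least $\alpha$ with
$A^{(\alpha)}=A^{(\alpha+1)}$. For convex $A$ it is also the least
$\alpha$ with $A^{(\alpha)}={\overline A\,}^*$, by the
Krein--\v Smulian theorem \cite[p.~429]{DS58}. If $X$ is separable,
all orders are countable.

The subject began with subspaces, in the work of Mazurkiewicz
\cite{Maz30} and Banach \cite[Annexe]{Ban32}. Subspaces of
arbitrarily large countable order were found by McGehee \cite{McG68}
and Sarason \cite{Sar68}. Godun \cite{God77} observed that, by the
Baire theorem, the order of a subspace of the dual of a separable
space is never a limit ordinal. Ostrovskii \cite{Ost87} showed that
all countable successor ordinals occur whenever $X$ is not
quasi-reflexive, that is, whenever $\dim X^{**}/X=\infty$. We refer to
\cite{Ost01} for the history and for applications.

Questions about derived sets of convex sets were raised by Garc\'\i a,
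Kalenda and Maestre \cite{GKM10}. Ostrovskii \cite{Ost11} proved that
the dual of each nonreflexive space contains a convex set of order
greater than $1$, whereas absolutely convex sets in the dual of a
quasi-reflexive space have order at most $1$. For each nonreflexive
space, Silber \cite{Sil21} obtained convex sets of all finite orders
and of order $\omega+1$, and Ostrovskii \cite{Ost23} then obtained
all countable successor orders. Silber asked whether the order of a
convex set in the dual of a separable space can be a limit ordinal
\cite[Section 3, Question 1]{Sil21}, and the question is restated as
open at the end of \cite{Ost23}. Our main result answers it for all
nonreflexive spaces and all countable limit ordinals.

\begin{theorem}\label{T:Countable}
For every nonreflexive Banach space $X$ and every countable ordinal
$\alpha$, there is a norm-closed convex cone of order $\alpha$ in
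$X^*$.
\end{theorem}

The proof does not use the results on successor ordinals, and it
gives a short new proof of them. The next theorem shows that Godun's
observation fails for absolutely convex sets too, even for those
whose weak$^*$ closure is the whole space.

\begin{theorem}\label{T:AbsConv}
For every non-quasi-reflexive Banach space $X$ and every countable
limit ordinal $\alpha$, there is an absolutely convex set $A$ of order
$\alpha$ such that $B_{X^*}\subset A\subset X^*$ and $A^{(\alpha)}=X^*$.
\end{theorem}

In the dual of a reflexive space convex sets have order at most $1$,
by Mazur's theorem, and an open ball in any nonzero dual space has
order $1$. Together with \cite{Ost87} and \cite[Theorem 3]{Ost11},
the two theorems therefore settle the separable case.

\begin{corollary}\label{C:Separable}
Let $X\ne\{0\}$ be separable. The set of orders of convex subsets of
$X^*$ is $\{0,1\}$ if $X$ is reflexive and $[0,\omega_1)$ otherwise.
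The set of orders of absolutely convex subsets of $X^*$ is $\{0,1\}$
if $X$ is quasi-reflexive and $[0,\omega_1)$ otherwise.
\end{corollary}

For nonseparable spaces one can ask about uncountable orders. The
obvious cardinality bound turns out to be sharp, with no gaps below it.

\begin{theorem}\label{T:All}
Let $\kappa$ be an infinite cardinal. If the density of $X$ is at most
$\kappa$, then every subset of $X^*$ has order less than $\kappa^+$.
If $X$ contains an isomorphic copy of $\ell_1(\kappa)$, then every
$\alpha<\kappa^+$ is the order of a norm-closed convex cone in $X^*$.
\end{theorem}

Thus the set of orders of convex sets is $[0,\kappa^+)$ for
$X=\ell_1(\kappa)$, and it is $[0,\mathfrak c^+)$ for $X=\ell_\infty$.

A bounded family $\{x_\beta\}_{\beta<\omega_1}\subset X$ is called an
{\it $\omega_1$-polyhedron} if none of its members lies in the closed
convex hull of the others; see \cite{GJMMP03}. Any space with an
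uncountable biorthogonal system contains one, and no separable space
does. Recall that $X$ is a {\it Grothendieck space} if every weak$^*$
null sequence in $X^*$ is weakly null.

\begin{theorem}\label{T:Omega1}
If $X^*$ contains a convex set of uncountable order, then $X$ contains
an $\omega_1$-polyhedron. If $X$ contains an $\omega_1$-polyhedron and
is not a Grothendieck space, then $X^*$ contains a convex set of
order exactly $\omega_1$.
\end{theorem}

\begin{corollary}\label{C:WCG}
Let $X$ be nonreflexive and let $(B_{X^*},w^*)$ be
Fr\'echet--Urysohn, that is, let closures in it coincide with
sequential closures. The set of orders of convex subsets of $X^*$ is
$[0,\omega_1]$ if $X$ contains an $\omega_1$-polyhedron and
$[0,\omega_1)$ otherwise. In particular, it is $[0,\omega_1]$ for each
nonseparable nonreflexive weakly compactly generated space.
\end{corollary}

\begin{corollary}\label{C:PFA}
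The statement that the dual of every nonseparable nonreflexive Banach
space contains a convex set of order $\omega_1$ is true under the
Proper Forcing Axiom and false under the Continuum Hypothesis.
\end{corollary}

Sections \ref{S:Reduction}--\ref{S:Sets} contain the general
construction. Theorems \ref{T:Countable} and \ref{T:All} are proved in
Section \ref{S:Main}, Theorem \ref{T:Omega1} and its corollaries in
Section \ref{S:Omega1}, and Theorem \ref{T:AbsConv} in Section
\ref{S:AbsConv}. Section \ref{S:Comments} describes what remains open.

\section{Reduction to model spaces}\label{S:Reduction}

The following facts are immediate by transfinite induction, and we use
them without comment. Derived sets of convex sets are convex, and
those of subspaces are subspaces. Derivation preserves inclusions and
commutes with translations, dilations and finite Cartesian products.
If $\Phi$ is a weak$^*$ continuous operator, then
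$\Phi(A^{(\beta)})\subset\Phi(A)^{(\beta)}$.

We also have $(\overline A)^{(1)}=A^{(1)}$, since
$\overline A\cap rB_{X^*}\subset\overline{A\cap(r+1)B_{X^*}}$. Hence
\begin{equation}\label{E:Closure}
\hbox{if $A$ has order $\alpha\ge2$, then $\overline A$ has order $\alpha$.}
\end{equation}

\begin{lemma}[{\cite[Section 3]{Ost23}; see also \cite{Ost87,Ost11}}]\label{L:Ext}
Let $Z$ be a closed subspace of $X$ and $R:X^*\to Z^*$ the restriction
map. Then $(R^{-1}A)^{(\beta)}=R^{-1}(A^{(\beta)})$ for all
$A\subset Z^*$ and all $\beta$. In particular, $A$ and $R^{-1}A$ have
the same order.
\end{lemma}

\begin{lemma}\label{L:Proper}
Let $\Phi:W^*\to X^*$ be a weak$^*$ continuous operator. Let
$L\subset W^*$ be a weak$^*$ closed set such that
$\{w\in L:\|\Phi w\|\le r\}$ is bounded for every $r$. Then
$\Phi(A)^{(\beta)}=\Phi(A^{(\beta)})$ for all $A\subset L$ and all
$\beta$. If, in addition, $\Phi$ is injective, then $A$ and $\Phi(A)$
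have the same order.
\end{lemma}

\begin{proof}
All derived sets of $A$ lie in $L$, so by induction it suffices to
show that $\Phi(A)^{(1)}\subset\Phi(A^{(1)})$. Let $w_\nu\in A$ be such
that the net $\{\Phi w_\nu\}$ is bounded and weak$^*$ convergent to
$f$. Then $\{w_\nu\}$ is bounded, so it has a weak$^*$ cluster point
$w\in A^{(1)}$, and $\Phi w=f$.
\end{proof}

For a Banach lattice $E$, let $P(E)$ be the positive cone of $E^*$.
It is weak$^*$ closed, and $\|u+v\|\ge\|u\|$ for $u,v\in P(E)$. We
apply Lemma \ref{L:Proper} to the addition map, first with
$L=P(E)\times P(E)$ and then with $L=X^*\times rB_{X^*}$, and get
\begin{align}
(C+P(E))^{(\beta)}&=C^{(\beta)}+P(E)&&\hbox{for }C\subset P(E),\label{E:PlusCone}\\
(\Gamma+rB_{X^*})^{(\beta)}&=\Gamma^{(\beta)}+rB_{X^*}&&\hbox{for }\Gamma\subset X^*.\label{E:PlusBall}
\end{align}

The upper bounds for orders rest on a standard fact.

\begin{lemma}\label{L:Chain}
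In a topological space having a base of cardinality at most
$\kappa$, where $\kappa$ is infinite, every increasing family
$\{K_\beta\}_{\beta<\kappa^+}$ of closed sets is eventually constant.
\end{lemma}

\begin{proof}
For each basic open set that meets some $K_\beta$, take the least such
$\beta$. These ordinals have an upper bound $\beta_0<\kappa^+$. The
closed sets $K_\beta$ with $\beta\ge\beta_0$ meet the same basic open
sets, so they coincide.
\end{proof}

\section{Sets of prescribed depth}\label{S:Depth}

Our building blocks are convex sets whose derived sets stay away from
the origin for a prescribed number of steps and reach it at the next
step.

\begin{definition}\label{D:Depth}
Let $E$ be a Banach lattice. A convex set $C\subset P(E)$ has {\it
depth} $\gamma$ if
\begin{enumerate}[{\bf (i)}]
\item $C$ contains a vector of norm $1$;
\item $\|u\|\ge1$ for all $u\in C^{(\gamma)}$;
\item $0\in C^{(\gamma+1)}$.
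\end{enumerate}
\end{definition}

The use of increasing weights in Case 1 below, which prevents mass
from escaping to infinity along bounded nets, comes from
\cite{Ost11,Sil21,Ost23}.

\begin{proposition}\label{P:Depth}
For every ordinal $\gamma$ there are a Banach lattice $E_\gamma$ of
density at most $\max(|\gamma|,\aleph_0)$ and a convex set
$C_\gamma\subset P(E_\gamma)$ of depth $\gamma$. For countable $\gamma$
one can take $E_\gamma=c_0$.
\end{proposition}

\begin{proof}
We use induction on $\gamma$. Let $\{e_n\}_{n\ge0}$ be the unit vector
basis of $\ell_1=c_0^*$. For $\gamma=0$ take $C_0=\conv\{e_n:n\ge0\}$.
\medskip

\noindent{\bf Case 1:} $\gamma$ is a successor ordinal or a limit
ordinal of countable cofinality. Choose ordinals $\gamma_n<\gamma$,
$n\ge1$, such that each $\beta<\gamma$ satisfies $\beta\le\gamma_n$ for
all but finitely many $n$. Let $E_\gamma$ be the $c_0$-sum of
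$c_0,E_{\gamma_1},E_{\gamma_2},\dots$. If $\gamma$ is countable, this
lattice is again $c_0$. We write the elements of the $\ell_1$-sum
$E_\gamma^*$ as $(\lambda,u_1,u_2,\dots)$, where $\lambda\in\ell_1$ and
$u_n\in E_{\gamma_n}^*$. We identify each summand with its copy in
$E_\gamma^*$ and set
\[C_\gamma=\conv\Big(\{e_0\}\cup\bigcup_{n\ge1}(e_n+nC_{\gamma_n})\Big).\]
Condition (i) is clear. For $n\ge1$ we have
$e_n\in(e_n+nC_{\gamma_n})^{(\gamma_n+1)}\subset C_\gamma^{(\gamma)}$.
Since $\{e_n\}$ is weak$^*$ null, (iii) follows.

To prove (ii), let $D_\beta$ be the set of those
$(\lambda,u_1,u_2,\dots)\in P(E_\gamma)$ for which
\[\sum_{n\ge0}\lambda_n=1,\qquad
u_n\in n\lambda_nC_{\gamma_n}^{(\beta)}\quad\hbox{whenever $n\ge1$ and }\lambda_n>0.\]
These sets increase with $\beta$ and consist of vectors of norm at
least $1$. Also $C_\gamma\subset D_0$, since each $C_{\gamma_n}$ is
convex. It is therefore enough to show that
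$(D_\beta)^{(1)}\subset D_{\beta+1}$ for $\beta<\gamma$, because then
$C_\gamma^{(\gamma)}\subset D_\gamma$ by induction.

Let $(\lambda^\nu,u_1^\nu,\dots)$ be a net in $D_\beta$, bounded by $r$
and weak$^*$ convergent to $(\lambda,u_1,\dots)$. If $n\ge1$ and
$\lambda_n>0$, then a tail of the net $u_n^\nu/(n\lambda_n^\nu)$ is
bounded, lies in $C_{\gamma_n}^{(\beta)}$ and converges to
$u_n/(n\lambda_n)$. Thus $u_n\in n\lambda_nC_{\gamma_n}^{(\beta+1)}$.

Next, choose $m_0\ge1$ such that $\gamma_n\ge\beta$ for $n>m_0$. For
these $n$, condition (ii) for $C_{\gamma_n}$ gives
$\|u_n^\nu\|\ge n\lambda_n^\nu$. Hence
$\sum_{n>m}\lambda_n^\nu\le r/m$ for all $\nu$ and all $m\ge m_0$. In
the limit, $1-r/m\le\sum_{n\le m}\lambda_n\le1$. So
$\sum_n\lambda_n=1$, and the limit belongs to $D_{\beta+1}$.
\medskip

\noindent{\bf Case 2:} $\gamma$ has uncountable cofinality. Let
$E_\gamma$ be the $\ell_1$-sum of the lattices $E_\beta$,
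$\beta<\gamma$. Its dual is the $\ell_\infty$-sum of their duals. Set
\[C_\gamma=\{(u_\beta)_{\beta<\gamma}\in E_\gamma^*:\ u_\beta\in C_\beta\hbox{ for all }\beta<\gamma\}.\]
Choose unit vectors $c_\beta\in C_\beta$. Then $c=(c_\beta)$ is a unit
vector in $C_\gamma$. For $\beta<\gamma$, the $\beta$th coordinate
projection maps $C_\gamma^{(\beta)}$ into $C_\beta^{(\beta)}$. This
gives (ii), as $\gamma$ is a limit ordinal.

For a nonempty finite set $F\subset\gamma$, let $c^F$ be obtained from
$c$ by replacing the coordinates in $F$ by $0$. Since derivation
commutes with finite products,
$c^F\in C_\gamma^{(\max F+1)}\subset C_\gamma^{(\gamma)}$. The net
$\{c^F\}$ is bounded and weak$^*$ null, so (iii) holds.
\medskip

In both cases the bound on the density is clear.
\end{proof}

\section{Construction of convex sets of a given order}\label{S:Sets}

We now combine sets of all depths less than $\alpha$. The convex hull
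of their union is not suitable for limit $\alpha$, because its closure
contains infinite convex combinations which involve all depths at
once. Instead we introduce a parameter that selects at most one depth.

\begin{proposition}\label{P:Glue}
Let $\alpha\ge1$, let $E$ be a Banach lattice, and put $P=P(E)$. For
each $\beta<\alpha$ let $C_\beta\subset P$ have depth $\beta$. Let $Q$
be a weak$^*$ closed convex set in a dual Banach space. Let
$\{a_\beta\}_{\beta<\alpha}$ be weak$^*$ continuous affine functions on
$Q$ such that at each point of $Q$ at most one of them is strictly
positive. Define
\[A=\{(q,u)\in Q\times P:\ u\in a_\beta(q)C_\beta+P\hbox{ whenever }a_\beta(q)>0\}.\]
Then:
\begin{enumerate}[{\bf (A)}]
\item The set $A$ is convex.
\item If $\beta<\alpha$ and $(q,u)\in A^{(\beta)}$, then $\|u\|\ge a_\beta(q)$.
\item $A^{(\alpha)}=A^{(\alpha+1)}=Q\times P$.
\end{enumerate}
\end{proposition}

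\begin{proof}[Proof of item {\bf (A)}]
Let $G_\beta$ be the sum of the convex cones
$\{(s,sc):s\ge0,\ c\in C_\beta\}$ and $(-\infty,0]\times P$. Since
$sC_\beta\subset tC_\beta+P$ for $s\ge t>0$, we have
\[G_\beta=\{(t,u)\in\mathbb R\times P:\ t\le0\hbox{ or }u\in tC_\beta+P\}.\]
So $A$ is the intersection of the preimages of the convex sets
$G_\beta$ under the affine maps $(q,u)\mapsto(a_\beta(q),u)$ defined on
$Q\times P$.
\end{proof}

\begin{proof}[Proof of item {\bf (B)}]
Fix $\beta$. We claim that for every ordinal $\delta$,
\[(q,u)\in A^{(\delta)},\quad a_\beta(q)>0\quad\Longrightarrow\quad
\frac{u}{a_\beta(q)}\in(C_\beta+P)^{(\delta)}.\]
For $\delta=0$ this is the definition of $A$, and limit steps are
trivial. Suppose that a bounded net $(q_\nu,u_\nu)$ in $A^{(\delta)}$
converges to $(q,u)$ and $a_\beta(q)>0$. Eventually
$a_\beta(q_\nu)>a_\beta(q)/2$. Hence a tail of the net
$u_\nu/a_\beta(q_\nu)$ is bounded, lies in $(C_\beta+P)^{(\delta)}$ and
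converges to $u/a_\beta(q)$. This proves the claim.

By \eqref{E:PlusCone}, all vectors in
$(C_\beta+P)^{(\beta)}=C_\beta^{(\beta)}+P$ have norm at least $1$.
Taking $\delta=\beta$ gives (B) when $a_\beta(q)>0$, and otherwise
there is nothing to prove.
\end{proof}

\begin{proof}[Proof of item {\bf (C)}]
Let $(q,u)\in Q\times P$. If no $a_\beta(q)$ is strictly positive, then
$(q,u)\in A$. Otherwise $a_\beta(q)>0$ for exactly one $\beta$, so
$A\supset\{q\}\times(u+a_\beta(q)C_\beta)$. Since
$0\in C_\beta^{(\beta+1)}$, we get
$(q,u)\in A^{(\beta+1)}\subset A^{(\alpha)}$. It remains to note that
$Q\times P$ is weak$^*$ closed.
\end{proof}

\begin{corollary}\label{C:Model}
For every $\alpha\ge1$ there are a Banach space $W$ of density at most
$\max(|\alpha|,\aleph_0)$ and a convex cone $A\subset W^*$ of order
$\alpha$. For countable $\alpha$ one can take $W=c_0$ and $A$ inside
the positive cone $\ell_1^+$ of $\ell_1$.
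\end{corollary}

\begin{proof}
Let $E$ be the $c_0$-sum of the lattices $E_\beta$, $\beta<\alpha$, of
Proposition \ref{P:Depth}. Regard $C_\beta$ as a subset of the
$\beta$th summand of $E^*$, which does not change its depth. Put
\[Q=\Big\{(s,t)\in\mathbb R\times\ell_1(\alpha):\ t\ge0,\ \sum_{\beta<\alpha}t_\beta\le s\Big\},
\qquad a_\beta(s,t)=2t_\beta-s.\]
The cone $Q$ is weak$^*$ closed in the dual of
$\mathbb R\oplus c_0(\alpha)$, and $a_\beta+a_\delta\le0$ on $Q$ for
$\beta\ne\delta$. So Proposition \ref{P:Glue} gives a convex set $A$ in
the dual of $W=(\mathbb R\oplus c_0(\alpha)\oplus E)_\infty$. It is a
cone because the functions $a_\beta$ are linear.

Let $e_\beta$ be the $\beta$th unit vector of $\ell_1(\alpha)$. Since
$a_\beta(1,e_\beta)=1$, items (B) and (C) show that
$((1,e_\beta),0)\in A^{(\alpha)}\setminus A^{(\beta)}$ for every
$\beta<\alpha$. By (C), the order of $A$ is $\alpha$. If $\alpha$ is
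countable, then $W$ is $c_0$ over a countably infinite index set, and
all coordinates of all vectors in $A$ are nonnegative.
\end{proof}

\section{Proofs of Theorems \ref{T:Countable} and \ref{T:All}}\label{S:Main}

\subsection{Proof of Theorem \ref{T:Countable}}

For $\alpha=0$ take $\{0\}$. For $\alpha=1$ take the kernel of a
functional in $X^{**}\setminus X$. It is not weak$^*$ closed, so by the
Krein--\v Smulian theorem its derived set is a strictly larger
subspace, which must be $X^*$.

Let $\alpha\ge2$. As in \cite{Ost11,Sil21,Ost23}, we use a theorem of
Pe\l czy\'nski and Singer \cite{Pel62,Sin62}: a nonreflexive space $X$
contains a basic sequence $\{z_n\}$ with $\inf_n\|z_n\|>0$ and
$M:=\sup_k\|\sum_{n\le k}z_n\|<\infty$. Let $Z$ be its closed linear
span. Taking coefficients with respect to $\{z_n\}$ defines a bounded
operator $Z\to c_0$. Its adjoint $T:\ell_1\to Z^*$ satisfies
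$(Tu)(z_n)=u_n$, so $T$ is injective. For $u\in\ell_1^+$,
\[\|u\|=\lim_{k\to\infty}(Tu)\Big(\sum_{n\le k}z_n\Big)\le M\|Tu\|.\]

Let $A\subset\ell_1^+$ be the cone of order $\alpha$ from Corollary
\ref{C:Model}. By Lemma \ref{L:Proper} with $L=\ell_1^+$, the cone
$T(A)$ has order $\alpha$ in $Z^*$. By Lemma \ref{L:Ext} and
\eqref{E:Closure}, the norm closure of $R^{-1}(T(A))$ is a convex cone
of order $\alpha$ in $X^*$.\qed

\subsection{Proof of Theorem \ref{T:All}}

Suppose that $X$ has density at most $\kappa$, and let $A\subset X^*$.
Each ball of $X^*$ has a base of cardinality at most $\kappa$ for the
weak$^*$ topology. By Lemma \ref{L:Chain}, for each $n$ the family
\begin{equation}\label{E:Kbn}
K_{\beta,n}={\overline{A^{(\beta)}\cap nB_{X^*}}\,}^*,\qquad\beta<\kappa^+,
\end{equation}
is eventually constant. So there is one $\beta<\kappa^+$ beyond which
all these families are constant. Since
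$A^{(\beta+1)}=\bigcup_nK_{\beta,n}$, we get
$A^{(\beta+1)}=A^{(\beta+2)}$.

Now suppose that a subspace $Z\subset X$ is isomorphic to
$\ell_1(\kappa)$. The orders $0$ and $1$ are covered by Theorem
\ref{T:Countable}. For $2\le\alpha<\kappa^+$, take $W$ and $A$ from
Corollary \ref{C:Model}. The density of $W$ is at most $\kappa$, so
there is a bounded operator $\pi$ from $Z$ onto $W$. Its adjoint is an
isomorphic embedding, and Lemma \ref{L:Proper} with $L=W^*$ shows that
$\pi^*(A)$ has order $\alpha$. Lemma \ref{L:Ext} and \eqref{E:Closure}
complete the proof.\qed

\section{Proof of Theorem \ref{T:Omega1}}\label{S:Omega1}

\subsection{From a polyhedron to a set of order $\omega_1$}

Since $X$ is not a Grothendieck space, there are a weak$^*$ null
sequence $\{g_n\}\subset X^*$ and $\varphi\in X^{**}$ with
$\varphi(g_n)\ge1$ for all $n$. Put $c=1/\|\varphi\|$.

Let $\{x_\beta\}_{\beta<\omega_1}$ be a polyhedron. By the
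Hahn--Banach theorem there are $f_\beta\in B_{X^*}$ with
$f_\beta(x_\beta)>\sup_{\delta\ne\beta}f_\beta(x_\delta)$. Passing to
an uncountable subfamily, we may assume that a single rational number
$a$ satisfies
\[f_\beta(x_\beta)>a\ge f_\beta(x_\delta)\qquad\hbox{for all }\beta\ne\delta.\]
Let $d_\beta=f_\beta(x_\beta)-a$. For each $\beta$ we have
$g_n(x_\beta)\to0$. After passing to a further uncountable subfamily
and deleting finitely many $g_n$, we may therefore assume that
\begin{equation}\label{E:Small}
|g_n(x_\beta)|\le cd_\beta/8\qquad\hbox{for all $n$ and }\beta.
\end{equation}
We index the remaining family by $\omega_1$ again.

Let $Q\subset B_{X^*}$ be the weak$^*$ closed convex hull of
$\{f_\beta\}$, and let $h_\beta(q)=(q(x_\beta)-a)/d_\beta$. Then
$h_\beta(f_\beta)=1$ and $h_\beta(f_\delta)\le0$ for $\delta\ne\beta$.
Hence $h_\beta+h_\delta\le1$ on $Q$ whenever $\beta\ne\delta$. So at
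each point of $Q$ at most one of the functions
\[a_\beta=\frac5c\,(2h_\beta-1)\]
is strictly positive. Let $A\subset Q\times\ell_1^+$ be the set given by
Proposition \ref{P:Glue} for $\alpha=\omega_1$, $E=c_0$ and the sets
$C_\beta$ of Proposition \ref{P:Depth}.

The operator $Tu=\sum_nu_ng_n$ from $\ell_1$ to $X^*$ is the adjoint of
an operator $X\to c_0$. For $u\in\ell_1^+$ it satisfies
$\|Tu\|\ge c\varphi(Tu)\ge c\|u\|$. Since $Q$ is bounded, Lemma
\ref{L:Proper} applies to $\Phi(q,u)=q+Tu$ and $L=Q\times\ell_1^+$. Thus
the convex set $D=\Phi(A)$ satisfies $D^{(\beta)}=\Phi(A^{(\beta)})$ for
all $\beta$. By (C), $D^{(\omega_1)}=D^{(\omega_1+1)}$, and this set
contains every $f_\beta$.

It remains to show that $f_\beta\notin D^{(\beta)}$. Suppose that
$f_\beta=q+Tu$ with $(q,u)\in A^{(\beta)}$. Then
$\|u\|\le\|f_\beta-q\|/c\le2/c$. By \eqref{E:Small},
$|(Tu)(x_\beta)|\le d_\beta/4$, and hence $h_\beta(q)\ge3/4$. Now (B)
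gives $\|u\|\ge a_\beta(q)\ge5/(2c)$, a contradiction. So the order of
$D$ is $\omega_1$.

\subsection{From a set of uncountable order to a polyhedron}

Let $A$ be a convex set of uncountable order. By the argument following
\eqref{E:Kbn}, for some $n$ the family
$\{K_{\beta,n}\}_{\beta<\omega_1}$ is not eventually constant. After
rescaling and discarding the empty sets, we have an increasing family
$\{K_\beta\}_{\beta<\omega_1}$ of nonempty weak$^*$ compact convex
subsets of $B_{X^*}$ which is not eventually constant. Its union $K$ is
convex and is not weak$^*$ separable. By a theorem of Granero,
Jim\'enez, Montesinos, Moreno and Plichko \cite{GJMMP03}, this forces
$X$ to contain an $\omega_1$-polyhedron. For completeness we derive
this consequence of their theorem directly.

For each $\beta$ choose $x_\beta\in B_X$ with
$\sup_{K_\beta}x_\beta<\sup_Kx_\beta$. There are numbers $a<b'$ in
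$[-1,1]$ and an uncountable set $S\subset\omega_1$ such that
$\sup_{K_\beta}x_\beta\le a$ and $\sup_Kx_\beta>b'$ for $\beta\in S$.
Put $d=b'-a$ and $t=d/4\le1/2$. Shrinking $S$, we find $b\ge b'$ such that
\[b<\sup\nolimits_Kx_\beta\le b+td/2\qquad\hbox{for }\beta\in S.\]

By recursion on $\xi<\omega_1$ we choose $\beta_\xi\in S$,
$y_\xi=x_{\beta_\xi}$ and $f_\xi,f'_\xi\in K$. Let $Y_\xi$ be the closed
linear span of $\{y_\zeta:\zeta<\xi\}$, a separable space. By Lemma
\ref{L:Chain} in $B_{Y_\xi^*}$, for all large $\beta$ the sets $K_\beta$
and $K$ have the same image under restriction to $Y_\xi$. Take such a
$\beta_\xi\in S$, so large that $f_\zeta\in K_{\beta_\xi}$ for all
$\zeta<\xi$. Choose $f_\xi\in K$ with $f_\xi(y_\xi)>b$, and then
$f'_\xi\in K_{\beta_\xi}$ which agrees with $f_\xi$ on $Y_\xi$.

The functional $p_\xi=f_\xi-tf'_\xi$ satisfies $p_\xi(y_\xi)>b-ta$. On
the other hand,
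\begin{align*}
p_\xi(y_\zeta)&=(1-t)f_\xi(y_\zeta)\le(1-t)b+td/2\le b-ta-td/2&&\hbox{for }\zeta<\xi,\\
p_\xi(y_\zeta)&\le a+t\le b-ta-d/2&&\hbox{for }\zeta>\xi.
\end{align*}
So $\{y_\xi\}_{\xi<\omega_1}$ is a polyhedron.\qed

\subsection{Proofs of Corollaries \ref{C:WCG} and \ref{C:PFA}}

By the Eberlein--\v Smulian theorem, a Grothendieck space whose dual
ball is weak$^*$ sequentially compact is reflexive. We use this in both
proofs.

\begin{proof}[Proof of Corollary \ref{C:WCG}]
Each point of $A^{(\omega_1+1)}$ is the limit of a bounded sequence in
$A^{(\omega_1)}$, and this sequence lies in $A^{(\beta)}$ for some
countable $\beta$. So all orders are at most $\omega_1$. A compact
Fr\'echet--Urysohn space is sequentially compact, and therefore $X$ is
not a Grothendieck space. Theorems \ref{T:Countable} and \ref{T:Omega1}
now give the first assertion. A weakly compactly generated space has a
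weak$^*$ Fr\'echet--Urysohn dual ball and a Markushevich basis (see
\cite{HMVZ07}). If the space is nonseparable, this basis is an
uncountable biorthogonal system.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:PFA}]
Under the Continuum Hypothesis, Kunen constructed a nonseparable
$C(K)$-space without $\omega_1$-polyhedra (see \cite{Neg84,GJMMP03}).
It is nonreflexive, and by Theorem \ref{T:Omega1} all convex sets in its
dual have countable order.

Now assume the Proper Forcing Axiom, and let $X$ be nonseparable and
nonreflexive. By a theorem of Todor\v cevi\'c \cite{Tod06}, $X$ has an
uncountable biorthogonal system. Let $Z$ be the closed linear span of
$\aleph_1$ of its vectors and of a separable nonreflexive subspace of
$X$. The axiom implies ${\rm MA}_{\aleph_1}$, under which compact
spaces of weight $\aleph_1$ are sequentially compact. Hence $Z$ is not a
Grothendieck space. Apply Theorem \ref{T:Omega1} to $Z$, and then Lemma
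\ref{L:Ext}.
\end{proof}

\section{Proof of Theorem \ref{T:AbsConv}}\label{S:AbsConv}

We use a theorem of Davis and Johnson \cite{DJ73}, in the form quoted
in \cite{Ost87}. Every non-quasi-reflexive space contains a
seminormalized basic sequence $\{z_i\}$ whose index set is partitioned
into infinite sets $N_0,N_1,\dots$ in such a way that
\[M:=\sup_{k,m}\Big\|\sum_{i\in N_k,\ i\le m}z_i\Big\|<\infty.\]
The subspaces $\Gamma_n$ below, and the proofs of items (a) and (b),
are adapted from \cite{Ost87}. The new step is to intersect
neighborhoods of these subspaces of increasing radii.

Fix nonzero ordinals $\alpha_1<\alpha_2<\dots$ with supremum $\alpha$.
Take disjoint countable rooted trees $F_n$ whose vertices $t$ carry
ordinal labels $\rho(t)$ with the following properties. The root $r_n$
of $F_n$ has label $\alpha_n$. Vertices with label $0$ are terminal. A
vertex $t$ with $\rho(t)>0$ has immediate successors $t_1,t_2,\dots$,
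all with labels less than $\rho(t)$, and each $\beta<\rho(t)$ satisfies
$\beta\le\rho(t_m)$ for all but finitely many $m$. Such trees exist by
induction on the label of the root.

Assign distinct integers $k(t)\ge1$ to the nonterminal vertices.
Identify $t_m$ with the $m$th element of $N_{k(t)}$, and $r_n$ with the
$n$th element of $N_0$. Let $Z$ be the closed linear span of the
resulting basic sequence $\{z_t\}$, let $\{z_t^*\}\subset Z^*$ be its
biorthogonal functionals, and put $B=B_{Z^*}$. The sequence $\{z_t^*\}$
is weak$^*$ null. By Lemma \ref{L:Ext} it suffices to construct the
required set in $Z^*$.

For nonterminal $t$, let $\varphi_t\in Z^{**}$ be a weak$^*$ cluster
point of the partial sums of $\sum_mz_{t_m}$. Then $\|\varphi_t\|\le M$,
and $\varphi_t(f)=\sum_mf(z_{t_m})$ whenever this series converges.
Choose $\ep_t>0$ with $\sum_t\ep_t<\infty$. Let $\Gamma_n$ be the
subspace of those $f\in Z^*$ that satisfy
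\begin{equation}\label{E:Vertex}
f(z_t)=\ep_t\varphi_t(f)
\end{equation}
at all nonterminal $t\in F_n$. Let $V_n$ be the linear span of
$\{z_t^*:t\in F_n\}$, and note that $V_k\subset\Gamma_n$ for $k\ne n$.
The set
\[A=\bigcap_{n=1}^\infty(\Gamma_n+nB)\]
is absolutely convex and contains $B$. The proof has four steps.
\begin{enumerate}[{\bf (a)}]
\item If $t\in F_n$ and $\rho(t)>\beta$, then \eqref{E:Vertex} holds on $\Gamma_n^{(\beta)}$.
\item $V_n\subset(\Gamma_n\cap V_n)^{(\alpha_n+1)}$ for every $n$.
\item $A^{(\beta)}\ne Z^*$ for every $\beta<\alpha$.
\item $A^{(\alpha)}=Z^*$.
\end{enumerate}

\subsection{Proof of item (a)}

We use induction on $\beta$. Only the successor step needs an argument.
Let $\rho(t)>\beta+1$, and choose $m_0$ such that $\rho(t_m)>\beta$ for
$m\ge m_0$. By the induction hypothesis, each
$f\in\Gamma_n^{(\beta)}\cap rB$ satisfies
\[|f(z_{t_m})|\le\ep_{t_m}Mr\quad(m\ge m_0),\qquad
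f(z_t)=\ep_t\sum_mf(z_{t_m}).\]
Since $\sum_m\ep_{t_m}<\infty$, these conditions pass to weak$^*$
limits, and they imply \eqref{E:Vertex}.

\subsection{Proof of item (b)}

For $t\in F_n$, let $G_t$ be the set of those $g\in V_n$ which are
supported on $t$ and its descendants, have $g(z_t)=1$, and satisfy
\eqref{E:Vertex} at all nonterminal vertices among $t$ and its
descendants. We show by induction on $\rho(t)$ that
\[z_t^*\in G_t^{(\rho(t)+1)}.\]
If $t$ is terminal, then $z_t^*\in G_t$. Otherwise
$z_t^*+\ep_t^{-1}G_{t_m}\subset G_t$ for every $m$. Since
$\rho(t_m)+1\le\rho(t)$, the induction hypothesis gives
$z_t^*+\ep_t^{-1}z_{t_m}^*\in G_t^{(\rho(t))}$, and we let $m\to\infty$.

Let $r_n=s_0,s_1,\dots,s_k=t$ be the path from the root to $t$, and put
\[w_t=\sum_{i<k}\ep_{s_i}\ep_{s_{i+1}}\cdots\ep_{s_{k-1}}z_{s_i}^*.\]
Then $w_t+G_t\subset\Gamma_n\cap V_n$. So the subspace
$(\Gamma_n\cap V_n)^{(\alpha_n+1)}$ contains $w_t+z_t^*$ for every $t$.
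By induction on $k$ it contains every $z_t^*$ with $t\in F_n$.

\subsection{Proof of item (c)}

Choose $n$ with $\alpha_n>\beta$. The functional
$\psi(f)=f(z_{r_n})-\ep_{r_n}\varphi_{r_n}(f)$ is nonzero, since
$\psi(z_{r_n}^*)=1$, and by (a) it vanishes on $\Gamma_n^{(\beta)}$. By
\eqref{E:PlusBall}, $A^{(\beta)}\subset\Gamma_n^{(\beta)}+nB$. So $\psi$
is bounded on $A^{(\beta)}$, and $A^{(\beta)}\ne Z^*$.

\subsection{Proof of item (d)}

Let $f\in Z^*$. The partial sums of the expansion of $f$ with respect
to $\{z_t^*\}$ converge weak$^*$ to $f$, and their norms are bounded by
some integer $N\ge1$. Let $g$ be one of these partial sums. Write
$g=v+v'$, where $v\in V_1+\dots+V_N$ and $v'\in\sum_{n>N}V_n$. Consider
the subspace
\[H=\sum_{n\le N}(\Gamma_n\cap V_n).\]

We claim that $v'+H\subset A$. Let $h\in H$. If $n\le N$, then both
$v'$ and $h$ belong to $\Gamma_n$. If $n>N$, then
$v'+h=(h-v)+g\in\Gamma_n+nB$. This proves the claim.

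By (b), the subspace $H^{(\alpha_N+1)}$ contains $V_1,\dots,V_N$, and
therefore $v$. Thus $g\in A^{(\alpha_N+1)}$. Since $N$ does not depend
on $g$, we conclude that $f\in A^{(\alpha_N+2)}\subset A^{(\alpha)}$.
\medskip

Items (c) and (d) show that $A$ has order $\alpha$, and the theorem is
proved.\qed

\section{Comments}\label{S:Comments}

The results above determine the set of orders of convex sets for
separable spaces, for spaces with a weak$^*$ Fr\'echet--Urysohn dual
ball, and for spaces of density $\kappa$ containing $\ell_1(\kappa)$.
They do not determine it for all nonseparable spaces.

In particular, we have not been able to replace the hypothesis that
$X$ is not a Grothendieck space in Theorem \ref{T:Omega1} by
nonreflexivity. By Lemma \ref{L:Ext}, it is enough that some subspace
of $X$ satisfies the hypotheses of that theorem, and by Corollary
\ref{C:PFA} nonreflexivity suffices under the Proper Forcing Axiom.

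\begin{question}
Is it provable in {\rm ZFC} that the dual of every nonreflexive Banach
space with an $\omega_1$-polyhedron contains a convex set of order
$\omega_1$?
\end{question}

\end{document}
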